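\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\jp}{\langle\mathbf{p}\rangle}
\newcommand{\cE}{\mathcal{E}^{\mathrm{af}}}
\newcommand{\eaf}{e^{\mathrm{af}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the average-field approximation]
{A short proof of the average-field approximation for almost-bosonic anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ trapped anyons whose statistics parameter is of order $1/N$ and
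whose magnetic fluxes are spread over discs of radius $R$. We give a short proof
that the ground state energy and the ground states are asymptotically described
by the average-field functional whenever $R\to0$ and $|\log R|=o(N)$. This
contains Visconti's theorem on polynomially and stretched-exponentially small
radii. The proof projects the magnetic gradient of the wavefunction onto low
momenta before taking its square. The radius can then be replaced by one that
does not depend on $N$, and the qualitative quantum de Finetti theorem applies.
Besides that theorem, only textbook facts are used, chiefly the diamagnetic and
Sobolev inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the magnetic gauge picture, anyons with statistics parameter $\alpha$ are
bosons in the plane, each of which carries a magnetic flux $2\pi\alpha$. The
state space for $N$ particles is the symmetric tensor product $\fH^N$ of $N$
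copies of $\fH=L^2(\R^2)$. We are interested in the \emph{almost-bosonic} scaling
\begin{equation}\label{eq:alpha}
  \alpha=\frac{\beta}{N-1},\qquad \beta\in\R\ \text{fixed},
\end{equation}
in which the total flux seen by a particle stays of order one. The particles are
confined by a real potential $V$ such that
\begin{equation}\label{eq:V}
  V\in L^1_{\mathrm{loc}}(\R^2),\qquad \inf V>-\infty,\qquad
  \lim_{|x|\to\infty}V(x)=+\infty .
\end{equation}

\subsection{Extended anyons}

Spread each flux uniformly over a disc of radius $R>0$, and let
$w_R=\log|\cdot|*(\pi R^2)^{-1}\mathbf 1_{B(0,R)}$. By Newton's theorem, a
particle at the origin generates the vector potential $\alpha K_R$, where
\begin{equation}\label{eq:K}
  K_R(x)=\nabla^\perp w_R(x)=\frac{x^\perp}{\max(|x|,R)^2},
  \qquad (a,b)^\perp=(-b,a).
\end{equation}
We also write $K_0(x)=x^\perp/|x|^2$. With $\p_j=-\mathrm i\nabla_j$, the
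Hamiltonian is
\begin{equation}\label{eq:H}
  H_N^R=\sum_{j=1}^N\bigg[\Big(\p_j+\alpha\sum_{k\ne j}K_R(x_j-x_k)\Big)^2
  +V(x_j)\bigg].
\end{equation}
Since $K_R$ is bounded, its form domain consists of the symmetric
$\Psi\in H^1(\R^{2N})$ for which $V(x_1)|\Psi|^2$ is integrable. We denote by
$e_N^R=N^{-1}\inf\operatorname{spec}H_N^R$ the ground state energy per particle.

\subsection{Average-field approximation}

If the particles are independent and all occupy the state $u$, the sum over $k$
in \eqref{eq:H} should be close to its mean. Setting $\A^R[\rho]=K_R*\rho$ and
$\A[\rho]=K_0*\rho$, and letting $R\to0$, one arrives at the
\emph{average-field functional}
\begin{equation}\label{eq:Eaf}
  \cE[u]=\int_{\R^2}\Big(\big|(\p+\beta\A[|u|^2])u\big|^2+V|u|^2\Big).
\end{equation}
This is finite when $u\in H^1(\R^2)$ and $V|u|^2$ is integrable (see
Lemma~\ref{lem:field}), and we set $\cE[u]=+\infty$ for all other $u\in\fH$. The
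minimal energy
\[
  \eaf=\inf\big\{\cE[u]:u\in\fH,\ \|u\|=1\big\}
\]
is a real number, by \eqref{eq:V}.

\subsection{The mean-field limit: earlier work}

Lundholm and Rougerie \cite{LR} were the first to derive \eqref{eq:Eaf} from
\eqref{eq:H}. They treated $R=N^{-\eta}$ with $\eta$ below a threshold that
depends on the trap and is smaller than $1/4$. Girardot \cite{G} reached all
$\eta<1/4$ and included an external magnetic field. Visconti
\cite[Theorem~1]{V} then covered every $\eta>0$, as well as $R=e^{-N^\kappa}$
with $0<\kappa<1$.

These proofs expand the square in \eqref{eq:H} and control the resulting
singular two- and three-body terms by means of a quantitative de Finetti
theorem. In \cite{V}, which develops a method of Junge and Visconti \cite{JV},
this involves cutting the spectrum of $-\Delta+V$ into shells and decomposing
the wavefunction according to the occupation numbers of all shells. The
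information-theoretic de Finetti theorem of \cite{BH} is then applied sector by
sector, once the sparsely occupied shells have been removed.

When $|\log R|$ is of order $N$, an additional term proportional to $\int|u|^4$
is expected. Ataei, Lundholm and Girardot \cite{ALG} proved the corresponding
upper bound on the energy, and Lee and Triay \cite{LT} derived the corresponding
dynamics.

\subsection{Main result}

Our purpose is to give a much shorter proof of Visconti's theorem. It comes out
in the following slightly more general form.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:alpha} and \eqref{eq:V}, and let $R=R_N>0$ satisfy
\begin{equation}\label{eq:R}
  R\to0\qquad\text{and}\qquad N^{-1}\log R\to0\qquad\text{as }N\to\infty .
\end{equation}
Then
\begin{equation}\label{eq:energy}
  \boxed{\lim_{N\to\infty}e_N^R=\eaf>-\infty .}
\end{equation}
Let $\Psi_N\in\fH^N$ be normalised ground states of $H_N^R$ or, more generally,
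normalised vectors with $N^{-1}\langle\Psi_N,H_N^R\Psi_N\rangle=e_N^R+o(1)$. Let
$\Gamma_N^{(k)}=\Tr_{k+1\to N}|\Psi_N\rangle\langle\Psi_N|$ be their reduced
density matrices. Then there are a subsequence and a Borel probability measure
$\mu$, supported on the normalised minimisers of $\cE$, such that along the
subsequence
\begin{equation}\label{eq:states}
  \Tr\Big|\Gamma_N^{(k)}-\int|u^{\otimes k}\rangle\langle u^{\otimes k}|
  \dd\mu(u)\Big|\longrightarrow0\qquad\text{for every }k\ge1 .
\end{equation}
If the minimiser $u_{\mathrm{af}}$ is unique up to a phase, then the whole
sequence $\Gamma_N^{(k)}$ converges in trace norm to
$|u_{\mathrm{af}}^{\otimes k}\rangle\langle u_{\mathrm{af}}^{\otimes k}|$, for
every $k\geq 1$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:R} holds for $R=N^{-\eta}$ with $\eta>0$ and for
$R=e^{-N^\kappa}$ with $0<\kappa<1$. Condition \eqref{eq:V} is weaker than the
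assumptions of \cite{V}, which are a power-law lower bound on $V$ and a bound on
$\nabla V$. The second half of \eqref{eq:R} enters only in the upper bound, so
that $\liminf e_N^R\ge\eaf$ holds however fast $R$ tends to zero. The proof is
by compactness and gives no rate of convergence.
\end{remark}

\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} contains two elementary computations, the upper bound
and an outline of the method. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof} from a single estimate, Lemma~\ref{lem:key}, which is
proved in Section~\ref{sec:key}.

\section{Notation, preliminaries and proof strategy}\label{sec:prelim}

\subsection{Notation}

Adding a constant to $V$, we assume from now on that $V\ge0$. We write
$\|\cdot\|_q$ for $L^q$ norms and $\|\cdot\|$ for $L^2$ norms, of scalar or
vector-valued functions. Let $\p=-\mathrm i\nabla$ and
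\[
  \jp=(1-\Delta)^{1/2},\qquad P_\Lambda=\mathbf 1(|\p|\le\Lambda),\qquad
  P_\infty=1 .
\]
\emph{When applied to a function of several particles, these one-body operators
always act on the first variable $x_1$.} For $r>0$, define the magnetic gradient
\[
  D^r=\p+\frac{\beta}{N-1}\sum_{k=2}^NK_r(x_1-x_k).
\]
By symmetry, a normalised $\Psi$ in the form domain of $H_N^R$ satisfies
\begin{equation}\label{eq:perparticle}
  N^{-1}\langle\Psi,H_N^R\Psi\rangle=\|D^R\Psi\|^2+\Tr\big(V\Gamma^{(1)}\big),
\end{equation}
where $\Gamma^{(1)}$ is its one-body density matrix.

\subsection{The interaction terms}

Formula \eqref{eq:K} shows that $|K_r|\le1/r$, and that
$|K_R(x)-K_r(x)|\le|x|^{-1}\mathbf 1(|x|\le r)$ for $0\le R\le r$. Integrating,
\begin{equation}\label{eq:core}
  \|K_R-K_r\|_q\le C_q\,r^{2/q-1}\qquad\text{for }0\le R\le r\text{ and }1\le q<2 .
\end{equation}

\begin{lemma}[Average field]\label{lem:field}
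Let $u\in\fH\cap L^4(\R^2)$ be normalised. Then $\A[|u|^2]u\in L^2$, and for
all $r>0$
\[
  \big\|\A^r[|u|^2]u-\A[|u|^2]u\big\|\le Cr^{1/2}\|u\|_4^3 .
\]
\end{lemma}

\begin{proof}
By the H\"older and Young inequalities, the left side is at most
\[
  \big\|(K_r-K_0)*|u|^2\big\|_4\|u\|_4\le\|K_r-K_0\|_{4/3}\|u\|_4^3 ,
\]
and \eqref{eq:core} applies. The first claim follows because
$|\A^r[|u|^2]|\le1/r$.
\end{proof}

The next identities will serve for both the upper and the lower bound.

\begin{lemma}[Expansion of the square]\label{lem:square}
Let $r>0$, $0<\Lambda\le\infty$, $N\ge3$, and set
$B_k=P_\Lambda\big(\p+\beta K_r(x_1-x_k)\big)$ for $k\ge2$. For every symmetric
$\Psi\in H^1(\R^{2N})$,
\begin{equation}\label{eq:square}
  \|P_\Lambda D^r\Psi\|^2=\frac{N-2}{N-1}\langle B_2\Psi,B_3\Psi\rangle
  +\frac1{N-1}\|B_2\Psi\|^2 .
\end{equation}
For every normalised $u\in\fH$, with $u\in H^1(\R^2)$ if $\Lambda=\infty$,
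\begin{equation}\label{eq:product}
  \langle B_2u^{\otimes3},B_3u^{\otimes3}\rangle
  =\big\|P_\Lambda(\p+\beta\A^r[|u|^2])u\big\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $P_\Lambda D^r=(N-1)^{-1}\sum_{k=2}^NB_k$, so \eqref{eq:square} follows
from the symmetry of $\Psi$ in $x_2,\dots,x_N$. With
$f_y=P_\Lambda(\p+\beta K_r(\cdot-y))u$, the left side of \eqref{eq:product} is
\[
  \iint\langle f_y,f_z\rangle|u(y)|^2|u(z)|^2\dd y\dd z
  =\Big\|\int f_y\,|u(y)|^2\dd y\Big\|^2 ,
\]
which is the right side.
\end{proof}

\subsection{Energy upper bound}

As in \cite{LR}, we test with a product state; compare also
\cite[Eq.~(1.7)]{LT}.

\begin{proposition}\label{prop:upper}
Under \eqref{eq:R}, we have $\limsup_{N\to\infty}e_N^R\le\eaf$.
\end{proposition}

\begin{proof}
Fix a normalised $u$ with $\cE[u]<\infty$, so that $u\in H^1\subset L^4$, and
let $R\le1$. By \eqref{eq:perparticle} and Lemma~\ref{lem:square} with $r=R$,
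$\Lambda=\infty$ and $\Psi=u^{\otimes N}$,
\[
  e_N^R\le\big\|(\p+\beta\A^R[|u|^2])u\big\|^2+\int V|u|^2
  +\frac{2}{N-1}\Big(\|\p u\|^2+\beta^2\int|u|^2\big(|K_R|^2*|u|^2\big)\Big).
\]
The sum of the first two terms tends to $\cE[u]$ by Lemma~\ref{lem:field}.
Outside the unit disc we have $|K_R|\le1$, and the integral of $|K_R|^2$ over
the unit disc is $\pi/2+2\pi|\log R|$. Young's inequality therefore gives
\[
  \int|u|^2\big(|K_R|^2*|u|^2\big)\le1+\big(\pi/2+2\pi|\log R|\big)\|u\|_4^4=o(N).
\]
Hence $\limsup e_N^R\le\cE[u]$, and we take the infimum over $u$.
\end{proof}

\subsection{Strategy of proof}

The obstacle to a lower bound is that $K_R$ is not bounded in
$L^2_{\mathrm{loc}}$ as $R\to0$. By \eqref{eq:core}, however, it converges in
$L^q_{\mathrm{loc}}$ for every $q<2$. To exploit this, we leave the square in
\eqref{eq:perparticle} unexpanded and start from
\[
  \|D^R\Psi\|\ge\|P_\Lambda D^R\Psi\| .
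\]
The right side is controlled by a negative Sobolev norm of $D^R\Psi$, and in
such a norm the $L^q$ bound \eqref{eq:core} suffices to replace $R$ by a small
radius $r$ independent of $N$. The operator $P_\Lambda D^r$ is an average of
bounded two-body operators that do not depend on $N$. Its limit is thus given
by the following standard form of the quantum de Finetti theorem.

\begin{theorem}[Quantum de Finetti]\label{thm:dF}
Let $\Psi_N\in\fH^N$ be normalised. Suppose that $\Tr(T\Gamma_N^{(1)})$ is
bounded for some self-adjoint $T\ge0$ with compact resolvent. Then
\eqref{eq:states} holds along a subsequence, for some Borel probability measure
$\mu$ on the unit sphere of $\fH$. Along this subsequence, every self-adjoint
$S\ge0$ on $\fH$ satisfies
\begin{equation}\label{eq:fatou}
  \int\|S^{1/2}u\|^2\dd\mu(u)\le\liminf_{N\to\infty}\Tr\big(S\Gamma_N^{(1)}\big).
\end{equation}
\end{theorem}

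\begin{proof}
We recall the deduction from the theorem of St{\o}rmer and Hudson--Moody
\cite{S,HM}, as formulated in \cite[Theorem~2.1]{LNR}. That theorem says that if
$\gamma^{(k)}$, $k\geq1$, are density matrices on $\fH^k$ with
$\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$, then
$\gamma^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\dd\mu(u)$ for all
$k$, with one Borel probability measure $\mu$ on the unit sphere.

For fixed $k$, the operator $T_1+\dots+T_k$ has compact resolvent and bounded
expectation in $\Gamma_N^{(k)}$. Hence $(\Gamma_N^{(k)})_N$ is relatively compact
in trace norm. Along a diagonal subsequence it converges for every $k$, and the
limits are consistent under partial traces. This gives \eqref{eq:states}. For
\eqref{eq:fatou}, test \eqref{eq:states} with $\min(S,n)$ and let $n\to\infty$
by monotone convergence.
\end{proof}

Several ingredients of our argument are borrowed. The scheme of compactness, de
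Finetti theorem and lower semicontinuity is that of Lewin, Nam and Rougerie
\cite[Section~3]{LNR} for trapped bosons. The diamagnetic inequality is the
source of the a priori bounds in \cite{LR,G} too. Retaining only the
low-momentum kinetic energy for the mean-field analysis is familiar from the
Gross--Pitaevskii limit \cite{LS,NRS}. The step that differs from \cite{LR,G,V}
is that the cutoff acts on $D^R\Psi$ instead of $\Psi$, so it creates no
localisation error. We also need no bound on $\|\p\Psi\|$, which is delicate
for very small $R$ (see \cite{V} and \cite[Remark~1.6]{LT}). Half a derivative
is enough for compactness.

\section{Mean-field limit: proof of Theorem~\ref{thm:main}}\label{sec:proof}

The singularity of the interaction is handled by the following estimate, whose
proof is given in Section~\ref{sec:key}.

\begin{lemma}[Change of radius]\label{lem:key}
There is a universal constant $C$ such that, for all $N\ge2$, $0<R\le r$ and
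$\Psi\in H^1(\R^{2N})$,
\begin{equation}\label{eq:key}
  \big\|\jp^{-1/2}(D^R-D^r)\Psi\big\|
  \le C|\beta|\,r^{1/4}\big(\|\Psi\|^2+\|D^R\Psi\|^2\big)^{1/2}.
\end{equation}
\end{lemma}

Let $\Psi_N$ be normalised, with
$N^{-1}\langle\Psi_N,H_N^R\Psi_N\rangle=e_N^R+o(1)$. By
Proposition~\ref{prop:upper} and \eqref{eq:perparticle},
\begin{equation}\label{eq:apriori}
  \|D^R\Psi_N\|^2+\Tr\big(V\Gamma_N^{(1)}\big)\le C .
\end{equation}
In this section $N$ is large, and $C$ may depend on $\beta$ and $V$ but not on
$N$, $r$ or $\Lambda$.

\medskip
\noindent\textbf{Step 1: Compactness.}
Write $\p=D^R-(D^R-D^r)-(D^r-\p)$ with $r=1$. The last term is a multiplication
operator bounded by $|\beta|$. Thus \eqref{eq:key} and \eqref{eq:apriori} give
$\|\jp^{-1/2}\p\Psi_N\|\le C$, and so
\[
  \Tr\big(\jp\Gamma_N^{(1)}\big)
  =\|\jp^{-1/2}\Psi_N\|^2+\|\jp^{-1/2}\p\Psi_N\|^2\le C .
\]
The form sum $T=\jp+V$ has compact resolvent by Rellich's criterion
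\cite[Theorem~XIII.65]{RS}, since both $\jp$ and $V$ are given by functions
tending to infinity. We may therefore apply Theorem~\ref{thm:dF} and pass to a
subsequence along which \eqref{eq:states} holds. By \eqref{eq:fatou} with
$S=\jp$, $\mu$-almost every $u$ belongs to $H^{1/2}(\R^2)\subset L^4(\R^2)$.

\medskip
\noindent\textbf{Step 2: Reduction to a fixed radius.}
Fix $\Lambda\ge1$ and take $r=\Lambda^{-4}$. For large $N$ we have $R\le r$. The
operator $P_\Lambda\jp^{1/2}$ has norm at most $2\Lambda^{1/2}$, and
$\Lambda^{1/2}r^{1/4}=\Lambda^{-1/2}$. Hence, by \eqref{eq:key} and
\eqref{eq:apriori},
\begin{equation}\label{eq:project}
  \|D^R\Psi_N\|\ge\|P_\Lambda D^R\Psi_N\|
  \ge\|P_\Lambda D^r\Psi_N\|-C\Lambda^{-1/2}.
\end{equation}

\medskip
\noindent\textbf{Step 3: The limit $N\to\infty$.}
For these $\Lambda$ and $r$, the operators $B_2$ and $B_3$ of
Lemma~\ref{lem:square} are bounded and independent of $N$, and they involve only
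the first three particles. The last term in \eqref{eq:square} therefore tends to
zero, while
$\langle B_2\Psi_N,B_3\Psi_N\rangle=\Tr(B_2^*B_3\Gamma_N^{(3)})$. By
\eqref{eq:states} with $k=3$ and \eqref{eq:product},
\[
  \lim_{N\to\infty}\|P_\Lambda D^r\Psi_N\|^2=\int F_\Lambda\dd\mu,
  \qquad\text{where}\quad
  F_\Lambda(u)=\big\|P_\Lambda(\p+\beta\A^r[|u|^2])u\big\|^2 .
\]
Inserting this in \eqref{eq:project}, we find
\begin{equation}\label{eq:fixedLambda}
  \liminf_{N\to\infty}\|D^R\Psi_N\|
  \ge\Big(\int F_\Lambda\dd\mu\Big)^{1/2}-C\Lambda^{-1/2}.
\end{equation}

\medskip
\noindent\textbf{Step 4: The limit $\Lambda\to\infty$.}
Let $u\in H^{1/2}(\R^2)$ be normalised. By Lemma~\ref{lem:field}, we have
$\A[|u|^2]u\in L^2$. Consequently $g_u=(\p+\beta\A[|u|^2])u$ is an element of
$H^{-1/2}$, and it lies in $L^2$ exactly when $u\in H^1$. We set
$\|g_u\|=+\infty$ otherwise, so that $\cE[u]=\|g_u\|^2+\int V|u|^2$ in all cases.
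The same lemma gives
\[
  \big|F_\Lambda(u)^{1/2}-\|P_\Lambda g_u\|\big|\le C\Lambda^{-2}\|u\|_4^3 ,
\]
and $\|P_\Lambda g_u\|$ increases to $\|g_u\|$ by monotone convergence in Fourier
space. Thus the continuous functions $F_\Lambda\geq0$ converge to $\|g_u\|^2$ for
$\mu$-almost every $u$. Letting $\Lambda\to\infty$ through the integers in
\eqref{eq:fixedLambda} and using Fatou's lemma, we obtain
\[
  \liminf_{N\to\infty}\|D^R\Psi_N\|^2\ge\int\|g_u\|^2\dd\mu(u).
\]

\medskip
\noindent\textbf{Conclusion.}
Add to the last inequality the bound \eqref{eq:fatou} with $S=V$. By
\eqref{eq:perparticle} and Proposition~\ref{prop:upper}, along our subsequence,
\[
  \eaf\ge\limsup_{N\to\infty}e_N^R\ge\liminf_{N\to\infty}e_N^R
  \ge\int\cE[u]\dd\mu(u)\ge\eaf .
\]
Equality holds throughout. So $e_N^R\to\eaf$ along the subsequence, and
$\mu$-almost every $u$ is a minimiser.\footnote{The topological support of $\mu$
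also consists of minimisers, because they form a closed set. Indeed, minimisers
$u_n$ converging to $u$ in $\fH$ are bounded in $L^8$ by \eqref{eq:dia} below, so
they converge in $L^4$. The bounds in the proof of Lemma~\ref{lem:field} then
give $\A[|u_n|^2]u_n\to\A[|u|^2]u$ in $L^2$, and weak lower semicontinuity of
norms gives $\cE[u]\le\eaf$.}
The argument can be started from an arbitrary subsequence, so \eqref{eq:energy}
holds for the whole sequence. If the minimiser is unique up to a phase, the
integral in \eqref{eq:states} equals
$|u_{\mathrm{af}}^{\otimes k}\rangle\langle u_{\mathrm{af}}^{\otimes k}|$
whichever subsequence we start from, and the whole sequence $\Gamma_N^{(k)}$
converges as well. This proves Theorem~\ref{thm:main}.\qed

\section{Proof of the main estimate}\label{sec:key}

We use two one-body inequalities. The first is the dual of the Sobolev embedding
$H^{1/2}(\R^2)\subset L^4(\R^2)$ \cite[Theorem~8.4]{LL}:
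\begin{equation}\label{eq:dual}
  \|\jp^{-1/2}f\|\le C\|f\|_{4/3}.
\end{equation}
The second combines the embedding $H^1(\R^2)\subset L^8(\R^2)$
\cite[Theorem~8.5]{LL}, applied to $|\psi|$, with the diamagnetic inequality
$\big|\nabla|\psi|\big|\le|(\p+a)\psi|$ \cite[Theorem~7.21]{LL}. For every
$a\in L^2_{\mathrm{loc}}(\R^2;\R^2)$ and $\psi\in L^2$ with $(\p+a)\psi\in L^2$,
\begin{equation}\label{eq:dia}
  \|\psi\|_8^2\le C\big(\|\psi\|^2+\|(\p+a)\psi\|^2\big),
\end{equation}
where $C$ does not depend on $a$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Freeze $x_2,\dots,x_N$. For almost every choice of these points, the function
$\psi=\Psi(\cdot,x_2,\dots,x_N)$ is in $H^1(\R^2)$. The operator $D^r$ acts on it
as $\p+a^r$, where
\[
  a^r=\frac{\beta}{N-1}\sum_{k=2}^NK_r(\cdot-x_k),
\]
and likewise for $D^R$. Wherever the frozen points lie, the triangle inequality
and \eqref{eq:core} give
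\[
  \|a^R-a^r\|_{8/5}\le|\beta|\,\|K_R-K_r\|_{8/5}\le C|\beta|\,r^{1/4}.
\]
We now apply \eqref{eq:dual}, H\"older's inequality with
$\frac34=\frac58+\frac18$, and \eqref{eq:dia} with $a=a^R$:
\[
  \big\|\jp^{-1/2}(a^R-a^r)\psi\big\|^2
  \le C\|a^R-a^r\|_{8/5}^2\|\psi\|_8^2
  \le C\beta^2r^{1/2}\big(\|\psi\|^2+\|(\p+a^R)\psi\|^2\big).
\]
Integration over $x_2,\dots,x_N$ gives \eqref{eq:key}.
\end{proof}

\end{document}
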